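\documentclass[11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\soc}{\mathrm{soc}}

\title{On point-primitive quadrangles of holomorph or diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di and Feng proved that a point-primitive automorphism group of a finite thick generalized quadrangle is not of O'Nan-Scott type HS or HC, and they restricted its socle for the types SD and CD. We give a simpler proof of a stronger statement. A short coset count shows that a Singer group is abelian if all its inner automorphisms are multipliers, which disposes of HS and HC together. A second elementary argument shows that type CD does not occur at all. The classification of finite simple groups is needed only to list the possible socles of type SD.

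\medskip
\noindent Keywords: generalized quadrangle, Singer group, multiplier, primitive group
\end{abstract}

\section{Introduction}

A finite generalized quadrangle of order $(s,t)$ is a point-line geometry $\cS=(\cP,\cL)$ with $s+1$ points on every line and $t+1$ lines through every point, in which two points share at most one line, and a point off a line is collinear with exactly one point of that line. It is thick when $s,t\ge2$.

A group $M$ of automorphisms that is regular on $\cP$ is called a Singer group. After a base point is chosen, $\cP$ becomes the set $M$, on which $M$ acts by right multiplication. The systematic study of these groups goes back to Ghinelli \cite{Ghinelli} and Yoshiara \cite{Yoshiara}, and De Winter and Thas \cite{DWT} described the quadrangles for which $M$ is abelian. Following Di and Feng \cite{DF}, a multiplier is an automorphism of the group $M$ that also preserves $\cS$.

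Singer groups with many multipliers occur inside primitive groups. We name the O'Nan-Scott types as in \cite{Praeger}. A group that is primitive on both points and lines is almost simple \cite{BGMRS}, and if it is also flag-transitive then the quadrangle is classical \cite{BFL}. Bamberg, Popiel and Praeger \cite{BPP19} conjectured that primitivity on points alone forces the group to be affine or almost simple. They ruled out the holomorph types HS and HC for line-transitive groups in \cite{BPP17}. In \cite{BPP19} they ruled out HC in general and restricted the other types. Di and Feng \cite[Theorem 1.1]{DF} then ruled out HS and shortened the lists of socles for the diagonal types SD and CD. The following theorem contains theirs. Its list for SD is the same, and its list for CD is empty.

\begin{thm}\label{main}
Suppose that $G$ is a group of automorphisms of a finite thick generalized quadrangle, acting primitively on the points. Then $G$ is not of type HS, HC or CD. If $G$ is of type SD, with socle $T^k$ and $T$ simple, then $k\ge3$ and $T$ appears in Table~\ref{tab:SD}.
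\end{thm}

\begin{table}[h]
\centering
\caption{The simple factor $T$ for type SD}\label{tab:SD}
\smallskip
\begin{tabular}{ll}
\hline
Family & $T$\\
\hline
alternating & $\Alt(n)$, $n\le15$\\
sporadic & any\\
exceptional & any other than $\mathrm E_8(q)$, including the Tits group\\
classical & $\PSL(n,q)$, $2\le n\le7$;\quad $\PSU(n,q)$, $3\le n\le6$;\\
 & $\PSp(2n,q)$, $2\le n\le3$;\quad $\Omega(7,q)$;\quad $\mathrm P\Omega^\epsilon(2n,q)$, $4\le n\le8$\\
\hline
\end{tabular}
\end{table}

The holomorph types are settled by a statement that does not mention simple groups.

\begin{thm}\label{inner}
Let $M$ be a Singer group of a finite thick generalized quadrangle. If every inner automorphism of $M$ is a multiplier, then $M$ is abelian.
\end{thm}

Its proof uses only the number of points and Higman's inequality. It replaces both the analysis of fixed substructures of involutions in \cite[Section 4]{DF} and the separate treatment of HC in \cite{BPP19}. For type CD we play two commuting groups of multipliers against each other, instead of estimating centralizers in each family of simple groups. For type SD we keep the strategy of \cite{BPP19,DF}, which compares a bound on fixed points with a small conjugacy class of $T$. The groups $\PSU(7,q)$ with $7\mid q+1$ escape the estimate used for them in \cite{DF} (see Remark~\ref{gap}), so we supply an argument for them.

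Section 2 recalls the three textbook results on quadrangles that we use, and Section 3 studies the subgroups fixed by multipliers. Section 4, which is independent of Section 3, treats HS and HC. Sections 5 and 6 treat CD and SD.

\section{Preliminaries}

Throughout, $\cS=(\cP,\cL)$ is a finite thick generalized quadrangle of order $(s,t)$, and lines are regarded as sets of points. We write $x\sim y$ when the points $x,y$ are equal or collinear. The \emph{projection} of a point $y$ to a line $\ell$ is $y$ if $y\in\ell$, and otherwise it is the point of $\ell$ collinear with $y$. Thus a point collinear with two points of $\ell$ lies on $\ell$. A \emph{partial ovoid} is a set of pairwise noncollinear points. A \emph{grid} is a geometry on a product of two sets, each of size at least $2$, whose lines are the rows and columns.

\begin{lemma}[{\cite[1.2.1, 1.2.3, 1.8.1]{PT}}]\label{basic}
We have $|\cP|=(s+1)(st+1)$, and a partial ovoid has at most $st+1$ points. Higman's inequalities $t\le s^2$ and $s\le t^2$ hold. In particular $|\cP|<(s+1)^4$.
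\end{lemma}

\begin{lemma}[{\cite[2.2.1]{PT}}]\label{sub}
Consider a subquadrangle of order $(s',t')$, where $s',t'\ge1$, so that it has $(s'+1)(s't'+1)$ points. If $s'<s$ then $s't'\le s$, and if $t'<t$ then $s't'\le t$.
\end{lemma}

\begin{lemma}[Benson, {\cite[1.9.1]{PT}}]\label{benson}
If an automorphism fixes exactly $f$ points and sends exactly $f'$ other points to collinear points, then $(t+1)f+f'\equiv st+1\pmod{s+t}$.
\end{lemma}

Whenever a Singer group $M$ is given, we identify $\cP$ with $M$ and put $\Delta=\{g\in M\setminus\{1\}:g\sim1\}$. Then $x\sim y$ if and only if $xy^{-1}\sim1$.

\section{Subgroups fixed by multipliers}

Let $M$ be a Singer group of $\cS$ and $H\le M$. A \emph{line of $H$} is a line with at least two points in $H$. As $H$ is transitive on itself, all its points lie on the same number $c(H)$ of lines of $H$. We call $H$ \emph{closed} if it contains the projections of its points to its lines. If $X$ is a group of multipliers, then its set of fixed points $C_M(X)$ is a closed subgroup, because $X$ fixes every line of $C_M(X)$.

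The first lemma is a homogeneous form of \cite[2.4.1]{PT}; compare \cite[Lemma 2.2]{BPP19} and \cite[Theorem 3.3]{DF}.

\begin{lemma}\label{closed}
Let $H<M$ be closed and $c=c(H)$. Then $H$ is a partial ovoid if $c=0$, lies on a line if $c=1$, is a grid if $c=2$, and is a subquadrangle of some order $(s',c-1)$ if $c\ge3$. In every case $|H|\le(s+1)(t+1)$.
\end{lemma}

\begin{proof}
If a point of $H$ is off a line of $H$, then its projection lies on two lines of $H$. This settles $c\le1$, including the bound. For $c\ge2$, the points and lines of $H$ satisfy the quadrangle axiom. If $c=2$, then the projections to the two lines $\ell,\ell'$ of $H$ through $1$ identify $H$ with the grid $(H\cap\ell)\times(H\cap\ell')$. If $c\ge3$, then any two concurrent lines of $H$ are both disjoint from a third. Projection shows that disjoint lines of $H$ contain equally many points of $H$, so $H$ has an order $(s',t')$ with $t'=c-1$.

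A grid whose shorter side has $s_1+1$ points contains a subquadrangle of order $(s_1,1)$. Hence $s_1\le t$ by Lemma~\ref{sub}, and the bound follows. Now let $c\ge3$. If $t'<t$, then $s't'\le t$ and $s'\le s$. If $t'=t$, then $s'<s$, so $s't'\le s\le t^2$ and $s'\le t$. Either way $(s'+1)(s't'+1)\le(s+1)(t+1)$.
\end{proof}

When $H$ is a thick subquadrangle, it is a Singer group of that subquadrangle, so the results of this section also apply to the closed subgroups contained in $H$.

\begin{lemma}\label{fixedlines}
Let $X\ne1$ be a group of multipliers, and suppose that $H=C_M(X)$ does not lie on a line. Then every line fixed by $X$ is a line of $H$.
\end{lemma}

\begin{proof}
Let $X$ fix $\ell$. A point of $H\setminus\ell$ projects to a point $y\in H\cap\ell$. So $c(H)\ge1$, and then $c(H)\ge2$. Therefore some point of $H$ is not collinear with $y$, and it projects to a second point of $H\cap\ell$.
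\end{proof}

The next lemma gives the inequality of \cite[Corollary 3.4]{DF} without a restriction on $s$ and $t$.

\begin{lemma}\label{index}
Let $H<M$ be closed, of index $m$. Then $s+1\le2m$. If $m\ge4$, then $|M|<m^4$.
\end{lemma}

\begin{proof}
Lemma~\ref{closed} gives $m\ge(st+1)/(t+1)\ge(s+1)/2$. If $t<s$, then $|M|=m|H|<m(s+1)^2\le4m^3\le m^4$. If $t\ge s$, then $m\ge(st+1)/(t+1)>s-1$. Also $m\ne s$, because $m$ divides $|M|$ and $|M|\equiv1\pmod s$. So $m\ge s+1$, and Lemma~\ref{basic} applies.
\end{proof}

\begin{lemma}\label{chain}
If $K<H<M$ are closed subgroups, then $K$ does not contain two entire lines through $1$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{closed}, each of $K,H,M$ has $(s+1)(st'+1)$ points for some $t'\ge1$. These numbers are all $1$ modulo $s$, and hence so are $|H:K|$ and $|M:H|$. Both indices are thus at least $s+1$, while $|K|\ge(s+1)^2$. This gives $|M|\ge(s+1)^4$, contrary to Lemma~\ref{basic}.
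\end{proof}

The first assertion of the last lemma is a special case of \cite[Lemma 3]{Yoshiara}.

\begin{lemma}\label{arith}
Suppose that some $g\in M\setminus\{1\}$ has no conjugate in $\Delta$, and put $a=\gcd(s+1,t-1)$. Then $s+t\mid st+1$, $\ s+t\mid a(s-1)$ and $a^2\mid|M|$.
\end{lemma}

\begin{proof}
We have $xg\sim x$ only if $xgx^{-1}\sim1$, which never happens. So $s+t\mid st+1$ by Lemma~\ref{benson}. Then $s+t$ divides $s(s+t)-(st+1)=(s+1)(s-1)$, and $\gcd(s+1,s+t)=a$ gives the second claim. The third holds because $a$ divides both $s+1$ and $st+1$.
\end{proof}

\section{Point-primitive groups of type HS or HC}

The first step of the proof below is due in substance to Bamberg, Popiel and Praeger (\cite[Lemma 2.1]{BPP17}, \cite[Lemma 5.3]{BPP19}). Counting the conjugates of a line through its normalizer is also the final step of \cite[Section 4]{DF}. The simplification comes from reading off the normalizer directly from the cosets.

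\begin{proof}[Proof of Theorem~\ref{inner}]
By hypothesis, left multiplications preserve $\cS$ as well as right ones.

\emph{Step 1: every line $U$ through $1$ is a subgroup.} Given $v\in U\setminus\{1\}$, choose $u\in U\setminus\{1,v\}$. From $u\sim v$ we get $uv^{-1}\sim1$. From $1\sim v$ we get $v^{-1}\sim1$, and so $uv^{-1}\sim u$. Hence $uv^{-1}\in U$. The lines $U$ and $Uv^{-1}$ share the points $1$ and $uv^{-1}$, so they coincide, as required.

Conjugation permutes these $t+1$ subgroups. A coset $Ug\ne U$ is a line missing $1$, so it contains exactly one element of $\Delta$. Let $n=n(U)$ be the number of other lines through $1$ that commute elementwise with $U$.

\emph{Step 2: $|N_M(U)|=(s+1)(sn+1)$.} If $d\in\Delta\setminus U$ normalizes $U$, then it centralizes $U$, since $u^{-1}du\in Ud\cap\Delta=\{d\}$ for $u\in U$. In that case $U$ normalizes the line $V$ through $1$ and $d$. The same remark, applied to $V$ and the nonidentity elements of $U$, shows that $U$ centralizes $V$. So $N_M(U)\setminus U$ contains exactly $sn$ elements of $\Delta$, one in each of its cosets of $U$.

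\emph{Step 3: $n=1$ or $n=t$.} The number of conjugates of $U$ is $h=(st+1)/(sn+1)$, so $h\equiv1\pmod s$. Since $h\le t+1$, we have $n\ge1$. If $V\ne U$ commutes with $U$, then $UV$ is a subgroup of $N_M(U)$ of order $(s+1)^2$. Hence $s+1\mid sn+1$, that is, $n\equiv1\pmod{s+1}$. If $1<n<t$, then $n\ge s+2$ and $h\ge s+1$. This gives $st+1\ge(s+1)^3$, against Higman's inequality.

\emph{Step 4: any two distinct lines through $1$ commute.} A line with $n=1$ has $h=(st+1)/(s+1)$ conjugates, and $(t+1)/2<h<t$. So such lines form at most one conjugacy class, and at least two lines have $n=t$. These two commute with all other lines through $1$. Therefore no line has $n=1$.

\emph{Step 5: $M$ is abelian.} Let $U,V,W$ be distinct lines through $1$, and let $u\in U$ and $1\ne v\in V$. Let $w$ be the projection of $uv$ to $W$, so that $d=uvw^{-1}\sim1$. If $d\in U$, then $w$ is the point of $Uv$ collinear with $1$, so $w=v$, which is impossible. Thus $d$, $w$ and $v$ all lie on lines through $1$ other than $U$, and $u=dwv^{-1}$ centralizes $U$. So the elements of $\Delta$ commute pairwise. They generate $M$ because $\cS$ is connected.
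\end{proof}

A primitive group of type HS or HC contains two commuting regular subgroups that are nonabelian. So does a group of type SD with socle $T^2$. When the points are identified with one of the two subgroups, the other acts by left multiplication, so all inner automorphisms are multipliers. Theorem~\ref{inner} therefore excludes these three cases.

\section{Point-primitive groups of type CD}\label{sec:CD}

Let $G$ be point-primitive of type SD or CD. Then $\soc(G)=(T^k)^r$, where $T$ is nonabelian simple and $k\ge2$, with $r=1$ for SD and $r\ge2$ for CD. Put $\kappa=k-1$. Omitting the last coordinate of each $T^k$ gives a Singer group
\[
M=M_1\times\dots\times M_r,\qquad M_i=T^\kappa .
\]
The stabilizer in $\soc(G)$ of the point $1$ is a group of multipliers $D_1\times\dots\times D_r$. Here $D_i\cong T$ acts on $M_i$ by simultaneous conjugation of the coordinates, and it centralizes $M_j$ for $j\ne i$. The stabilizer of $1$ in $G$ permutes the $D_i$ transitively.

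\begin{thm}\label{CD}
The group $G$ is not of type CD.
\end{thm}

Assume for the rest of the section that $r\ge2$, and put $R_i=C_M(D_i)=\prod_{j\ne i}M_j$. For $1\ne\theta\in D_i$ we have $R_i<C_M(\theta)<M$. Since $3600\le|M|\le(t^2+1)(t^3+1)$, we have $t\ge6$, and so
\begin{equation}\label{big}
|R_i|\ge|M|^{1/2}>2(s+1).
\end{equation}
In particular, neither $R_i$ nor $C_M(\theta)$ lies on a line.

\begin{lemma}\label{nogrid}
No $R_i$ is a grid.
\end{lemma}

\begin{proof}
Otherwise all of them are, since $G$ permutes them transitively. Let $\ell,\ell'$ be the lines of $R_1$ through $1$, so that $|R_1|=|R_1\cap\ell|\,|R_1\cap\ell'|$. Each $D_j$ permutes $\{\ell,\ell'\}$ and is perfect, so it fixes both lines. By Lemma~\ref{fixedlines}, they are also the two lines of $R_2$ through $1$. Thus $D_2\times\dots\times D_r$ acts coordinatewise on the grid $R_2=(R_2\cap\ell)\times(R_2\cap\ell')$. Its set of fixed points is $M_1$, whence $|M_1|=|M_1\cap\ell|\,|M_1\cap\ell'|$.

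If $u\in M_1\cap\ell$ and $v\in R_1\cap\ell$ are nontrivial, then $uv=vu$ is collinear with both $u$ and $v$, so it lies on $\ell$. Hence $s+1\ge|M_1\cap\ell|\,|R_1\cap\ell|$, and likewise for $\ell'$. Multiplying gives $(s+1)^2\ge|M_1||R_1|=|M|$, which is false.
\end{proof}

\begin{lemma}\label{full}
If $1\ne\theta\in D_i$, then every line fixed by $\theta$ is contained in $H=C_M(\theta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fixedlines}, the fixed lines are lines of $H$, so we may assume $c(H)\ge2$. Suppose that $H$ is a grid. Its partial ovoids have at most $s+1$ points, so \eqref{big} forces $c(R_i)=2$, contrary to Lemma~\ref{nogrid}. Hence $H$ is a subquadrangle of order $(s',t')$ with $t'\ge2$.

We have $|R_i|\le(s'+1)(t'+1)$. For $s'\ge2$ this is Lemma~\ref{closed} applied inside $H$, and for $s'=1$ the right side equals $|H|$. If $s'<s$, then Lemma~\ref{sub} gives $|R_i|\le2(s't'+1)\le2(s+1)$, contrary to \eqref{big}. So $s'=s$.
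\end{proof}

\begin{proof}[Proof of Theorem~\ref{CD}]
Every line of $R_1$ is fixed by all elements of $D_1$, so it is contained in $R_1$ by Lemma~\ref{full}. Applying Lemma~\ref{chain} to $R_1<C_M(\theta)<M$, where $1\ne\theta\in D_1$, we get $c(R_1)\le1$. By \eqref{big}, $R_1$ is a partial ovoid. It is also normal in $M$, so Lemma~\ref{arith} applies.

We claim that $|T|$ does not divide $t+1$. Suppose it does. Then every prime divisor of $|M|$ divides $t+1$. So does $4$, since $4\mid|T|$. Therefore $a=\gcd(s+1,t-1)\le2$, and $s+t$ divides $2(s-1)$. This forces $t+1=s-1$. But then the divisor $s+1$ of $|M|$ is twice an odd number and has no odd prime factor, so $s=1$. This proves the claim.

Choose a prime $p$ such that the $p$-part of $t+1$ is smaller than that of $|T|$, and let $S_i$ be a Sylow $p$-subgroup of $D_i$. Some line $\ell$ through $1$ has an $(S_1\times S_2)$-orbit of length less than $|S_1|=|S_2|$. So $\ell$ is fixed by nontrivial elements $\theta_1\in S_1$ and $\theta_2\in S_2$.

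Let $K=C_M(\theta_1)\cap C_M(\theta_2)$. By Lemma~\ref{full}, $K$ contains $\ell$ and all lines of $K$. It also contains the nontrivial subgroup $C_{M_2}(\theta_2)$ of the partial ovoid $R_1$, so it does not lie on a line. Thus $c(K)\ge2$, and the chain $K<C_M(\theta_1)<M$ contradicts Lemma~\ref{chain}.
\end{proof}

\section{Point-primitive groups of type SD}

We keep the notation of Section~\ref{sec:CD}, now with $r=1$. Each $x\in T\setminus\{1\}$ acts on $M=T^\kappa$ as a multiplier, and $C_M(x)=C_T(x)^\kappa$ has index $|x^T|^\kappa\ge5$. By Lemma~\ref{index},
\begin{equation}\label{class}
|T|<|x^T|^4\qquad\text{for all }x\in T\setminus\{1\}.
\end{equation}

\begin{lemma}\label{list}
Either $T$ appears in Table~\ref{tab:SD}, or $T=\PSU(7,q)$ with $7\mid q+1$.
\end{lemma}

\begin{proof}
We violate \eqref{class} for every other simple group. In $\Alt(n)$ there are $n(n-1)(n-2)/3$ three-cycles. For $n=16$ we have $1120^4<16!/2$. Passing from $n\ge16$ to $n+1$ multiplies the left side by less than $3$ and the right side by $n+1$.

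Table~\ref{tab:Lie} lists the remaining groups apart from $\PSU(7,q)$. In each it counts a set of elements closed under conjugation and bounds the count strictly by $bq^\gamma$. The elements are transvections in the first three rows, negatives of reflections in the fourth, and long root elements in the last two; see \cite[Chapter 3]{BG} and \cite[Table 22.2.1]{LS}. Let $\delta$ be the dimension of the corresponding algebraic group, and let $d\le q+1$ be the order of the centre of the simply connected version of $T$. The order formulas give $|T|>q^\delta/(2d)\ge q^{\delta-1}/3$. In every row $3b^4\le2^{\delta-4\gamma-1}$, so $(bq^\gamma)^4<|T|$.

\begin{table}[h]
\centering
\caption{Small classes in groups of Lie type}\label{tab:Lie}
\smallskip
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
\hline
$T$ & number of elements & $bq^\gamma$ & $\delta$ & $\delta-4\gamma$\\
\hline
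$\PSL(n,q)$, $n\ge8$ & $(q^n-1)(q^{n-1}-1)/(q-1)$ & $2q^{2n-2}$ & $n^2-1$ & $\ge7$\\
$\PSU(n,q)$, $n\ge8$ & $(q^n-(-1)^n)(q^{n-1}+(-1)^n)/(q+1)$ & $q^{2n-2}$ & $n^2-1$ & $\ge7$\\
$\PSp(2n,q)$, $n\ge4$ & $q^{2n}-1$ & $q^{2n}$ & $2n^2+n$ & $\ge4$\\
$\Omega(2n+1,q)$, $n\ge4$, $q$ odd & $q^n(q^n\pm1)/2$ & $q^{2n}$ & $2n^2+n$ & $\ge4$\\
$\mathrm P\Omega^\epsilon(2n,q)$, $n\ge9$ & $(q^n-\epsilon)(q^{n-2}+\epsilon)(q^{2n-2}-1)/(q^2-1)$ & $2q^{4n-6}$ & $2n^2-n$ & $\ge33$\\
$\mathrm E_8(q)$ & $(q^{10}+1)(q^{24}-1)(q^{30}-1)/(q^6-1)$ & $2q^{58}$ & $248$ & $16$\\
\hline
\end{tabular}
\end{table}

Finally let $T=\PSU(7,q)$, so that $d=\gcd(7,q+1)$, and let $x$ be a transvection. Then
\begin{equation}\label{U7}
|x^T|=\frac{(q^7+1)(q^6-1)}{q+1}<\frac{q^{13}}{q+1},\qquad |T|>\frac{q^{48}(1-q^{-2})}{d}.
\end{equation}
Since $(q/(q+1))^4<1-q^{-2}$, this violates \eqref{class} when $d=1$.
\end{proof}

\begin{remark}\label{gap}
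When $7\mid q+1$, the ratio $|x^T|^4/|T|$ for a transvection $x\in\PSU(7,q)$ is close to $7(q/(q+1))^4$; it is about $5.2$ for $q=13$. So the inequality $|C_T(x)|>|T|^{3/4}$, stated in part (b) of the proof of \cite[Lemma 5.5]{DF}, fails for these groups. The next lemma shows that their exclusion in \cite[Theorem 1.1]{DF} is nevertheless correct.
\end{remark}

\begin{lemma}\label{unitary}
The group $T$ is not $\PSU(7,q)$ with $7\mid q+1$.
\end{lemma}

\begin{proof}
Suppose it is. No power of $2$ is $-1$ modulo $7$, so $q\ge13$ is a power of an odd prime $p$. By \eqref{U7}, $|M|>(q^{48}/8)^\kappa$. Put
\[
B=\prod_{i=1}^6\bigl(q^i-(-1)^i\bigr)<2q^{21},\qquad \Phi=\frac{q^7+1}{7(q+1)},
\]
so that $|T|=q^{21}B\Phi$. The integer $\Phi$ is coprime to $q+1$, and $\gcd(q^7+1,q^i-(-1)^i)=q+1$ for $1\le i\le6$. Hence $\Phi$ is coprime to $qB$.

Let $z\in T$ be the involution that fixes a nonisotropic vector $w$ and acts as $-1$ on $w^\perp$. Let $x$ be a transvection with centre in $w^\perp$. These elements commute, and $|C_T(z)|=|\mathrm{GU}(6,q)|/7=q^{15}B/7$. Both $|x^T|$ and $|z^T|=q^6(q^7+1)/(q+1)$ are less than $q^{12}$. Counting the transvections of $\mathrm{GU}(6,q)$ gives the first of the following indices, and $|z^T|/|x^T|=q^6/(q^6-1)$ then gives the second:
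\[
|C_T(z):C_T(x,z)|=\frac{(q^6-1)(q^5+1)}{q+1},\qquad |C_T(x):C_T(x,z)|=\frac{q^6(q^5+1)}{q+1}.
\]
Both lie strictly between $1$ and $q^{10}$.

\emph{Neither $x$ nor $z$ fixes a line.} Let $H$ be $C_M(x)$ or $C_M(z)$. Its index is less than $q^{12\kappa}$, so Lemma~\ref{index} gives $(s+1)^2<4q^{24\kappa}<|H|$. If the chosen element fixes a line, then $c(H)\ge2$ by Lemmas~\ref{closed} and~\ref{fixedlines}. A grid, or a subquadrangle with $s'<s$, has at most $(s+1)^2$ points. So $H$ is a thick subquadrangle with $s'=s$. Applying Lemma~\ref{index} to its closed subgroup $C_T(x,z)^\kappa$ gives $s+1<2q^{10\kappa}$. Then $|M|<(s+1)^4<16q^{40\kappa}$, a contradiction.

It follows that $p\mid t+1$, since $x$ has order $p$ and fixes no line through $1$. It also follows that $C_M(z)$ is a partial ovoid, of size $f$ say. So $(z,1,\dots,1)\notin\Delta$. The $M$-conjugates of this element are its images under $D_1$, so Lemma~\ref{arith} applies. Let $a$ be as in that lemma.

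The involution $z$ moves no point to a collinear point, because it would fix the joining line. Thus $s+t\mid(t+1)f$ by Lemma~\ref{benson}. As $a\mid s+t$ and $t+1\equiv2\pmod a$, we get $a\mid2f$ and $p\nmid a$. Since $f=(q^{15}B/7)^\kappa$ and $B$ is even, $a$ is coprime to $q\Phi$. Now $a^2\mid|M|$ gives
\[
a^2\le B^\kappa<(2q^{21})^\kappa .
\]
On the other hand, $s+t\le a(s-1)$ gives $t<as$, and so $|M|<a(s+1)^3$. Since $f\le st+1$, we have $s+1\le|M|/f<q^{12\kappa}$. Hence $a>(q^{12}/8)^\kappa$. The two bounds on $a$ force $q^3<128$, contrary to $q\ge13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Section 4 excludes HS, HC, and SD with $k=2$. Theorem~\ref{CD} excludes CD. For type SD, Lemmas~\ref{list} and~\ref{unitary} place $T$ in Table~\ref{tab:SD}.
\end{proof}

\section{Concluding remarks}

The exclusion of HS, HC and CD uses almost nothing about simple groups. Apart from simplicity itself, we needed only $|T|\ge60$ and $4\mid|T|$, the latter being a standard consequence of the odd order theorem. The conjecture of Bamberg, Popiel and Praeger is now reduced to the types SD, PA and TW. The argument of Section 5 does not extend to SD as it stands, because the socle then supplies only one simple group of multipliers. We do not know whether any group in Table~\ref{tab:SD} occurs.

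\end{document}
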